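# A two-point proof of the Bodirsky–Schneider theorem on endomorphism monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodirsky and Schneider proved that a topological monoid is the endomorphism monoid of a countable structure if and only if it is separable and has a compatible complete left non-expansive ultrametric. We give a shorter, self-contained proof that builds the structure directly. Its points are the balls, and its relations are the orbits of pairs of balls. An endomorphism determines a family of pairwise intersecting subsets of the monoid. Completeness gives a common point, and the endomorphism is multiplication by that point.

## 1. The theorem

"Countable" includes finite. For a discrete set $X$, the monoid $X^X$ carries the product topology, which has the subbase $\{f: f(p)=q\}$, $p,q\in X$. The endomorphism monoid $\operatorname{End}(\Gamma)$ of a structure $\Gamma$ with domain $X$ carries the subspace topology.

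A metric $d$ on a monoid $M$ is *left non-expansive* if $d(xy,xz)\le d(y,z)$ for all $x,y,z\in M$. A *left congruence* is an equivalence relation $U$ on $M$ such that $(y,z)\in U$ implies $(xy,xz)\in U$. We write $[a]_U$ for the $U$-class of $a$.

**Theorem** (Bodirsky–Schneider [BS, Theorem 2]). *For a topological monoid $M$, the following are equivalent.*

1. *$M$ is topologically isomorphic to the endomorphism monoid of a countable structure.*
2. *$M$ is topologically isomorphic to a closed submonoid of $\mathbb N^{\mathbb N}$.*
3. *$M$ is separable and admits a compatible complete left non-expansive ultrametric.*
4. *$M$ is Hausdorff and has a compatible complete uniformity with a countable base $\mathcal B$ consisting of left congruences, each with countably many classes.*

This is the monoid analogue of a theorem of Becker and Kechris on automorphism groups [BK, §1.5]. It answered a question of Bodirsky, Pinsker and Pongrácz [BPP], asked independently by Tarzi (see [BS]).

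### Previous proofs

The substance of the theorem is the passage from (4) to (1). Bodirsky and Schneider replace $\mathcal B$ by a decreasing sequence and let $M$ act on the disjoint union $X$ of the corresponding quotients. They prove four claims about the resulting map $M\to X^X$: it is injective, it is continuous, its inverse is uniformly continuous, and its image is closed. This gives (2). To reach (1), they cite the standard fact that every closed submonoid of $X^X$ is an endomorphism monoid, which in general requires relations of unbounded arity.

I know of no simpler proof of the full theorem in the literature. Elliott, Jonušas, Mesyan, Mitchell, Morayne and Péresse [E+, Theorem 5.5] characterise embeddability in $\mathbb N^{\mathbb N}$ by one-sided congruences; see also [BEMP, Proposition 3.1]. Megrelishvili and Shlossberg [MS, Theorem 1.1] give further embedding criteria using Stone and Pontryagin duality. These criteria do not assert that the image is closed or is an endomorphism monoid. In a topos-theoretic setting, Rogers [R, Proposition 3.16] describes the natural endomorphisms of the forgetful functor on continuous $M$-sets as a limit of quotients of $M$.

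### What is new

We prove (4) ⇒ (1) directly, by the following observation about the action on the quotients:

> A map $X\to X$ that agrees with some element of $M$ on each *pair* of points is itself given by an element of $M$.

Its proof is Step 2 below. That one step replaces the uniform continuity of the inverse, the closedness of the image, and the cited passage from closed monoids to structures. We need no metric or uniformity on $X^X$, and we use $\mathcal B$ as it is given. The implication (2) ⇒ (1), an input in [BS], becomes a consequence. The structure obtained is explicit and has only **binary** relations.

The action is that of [BS], modelled on the coset action of [BK]. Step 1 condenses the known embedding argument of [BS] and [E+]. Recovering a map from its values at the identity is the idea of Cayley's theorem and the Yoneda lemma, and it also underlies [R]. Taking orbits of pairs as relations is the monoid version of Wielandt's 2-closure [W].

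## 2. The proof

We prove (4) ⇒ (1) ⇒ (2) ⇒ (3) ⇒ (4).

### (4) ⇒ (1)

Compatibility means that a set $O\subseteq M$ is open exactly when each $a\in O$ has $[a]_U\subseteq O$ for some $U\in\mathcal B$. So the classes are open and form a base of the topology. In the metric case they are balls.

Let $M$ act on the countable set
$$X=\bigsqcup_{U\in\mathcal B}M/U\qquad\text{by}\qquad x\,[a]_U=[xa]_U .$$
The action is well defined because each $U$ is a left congruence. Let $\Gamma$ be the structure on $X$ with the binary relations
$$R_{p,q}=\{(xp,xq):x\in M\}\qquad(p,q\in X).$$
Each map $\xi(x)\colon p\mapsto xp$ preserves these relations, so we have a monoid homomorphism $\xi\colon M\to\operatorname{End}(\Gamma)$.

**Step 1: $\xi$ is a topological embedding.** The preimages under $\xi$ of the subbasic open sets are the sets $\{x:xp=q\}$. Such a set is empty unless $p=[a]_U$ and $q=[b]_U$ with the same $U$. In that case it equals
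$$\{x: xa\in[b]_U\},$$
which is open because $x\mapsto xa$ is continuous. Taking $a=1$ gives every class $[b]_U$. Hence the open subsets of $M$ are exactly the preimages of open sets. As $M$ is Hausdorff, $\xi$ is therefore injective and a homeomorphism onto its image.

**Step 2: $\xi$ is onto.** Let $f\in\operatorname{End}(\Gamma)$, and for $p\in X$ put
$$T_p=\{x\in M: xp=f(p)\}.$$
Since $(p,q)\in R_{p,q}$, we have $(f(p),f(q))\in R_{p,q}$. This says that
$$T_p\cap T_q\neq\varnothing\qquad\text{for all }p,q\in X. \tag{$*$}$$

Write $C_U=T_{[1]_U}$. This set is nonempty, and $x[1]_U=[x]_U$, so $C_U$ is a $U$-class. If $W\subseteq U$ in $\mathcal B$, then the $W$-class $C_W$ meets $C_U$ by $(*)$, and so $C_W\subseteq C_U$. Thus the sets $C_U$ form a filter base. It is Cauchy because $C_U\times C_U\subseteq U$, so it converges to some $c\in M$.

Fix $p\in X$. By Step 1, the set $\{x:xp=cp\}$ is a neighbourhood of $c$. It therefore contains some $C_U$, and hence meets $T_p$ by $(*)$. Any $x$ in the intersection gives
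$$f(p)=xp=cp .$$
So $f=\xi(c)$, and $\xi$ is a topological isomorphism onto $\operatorname{End}(\Gamma)$.

### The remaining implications

These are routine, and the last two are as in [BS].

**(1) ⇒ (2).** We may assume that the domain $X$ of the structure is a subset of $\mathbb N$. If a map is not an endomorphism, finitely many of its values witness this. So the endomorphism monoid is closed in $X^X$. Extending maps by the identity identifies $X^X$ with the closed submonoid
$$\{f\in\mathbb N^{\mathbb N}: f(X)\subseteq X\text{ and }f(n)=n\text{ for all }n\notin X\}.$$

**(2) ⇒ (3).** The Baire space $\mathbb N^{\mathbb N}$ is separable and has the compatible complete ultrametric
$$d(f,g)=2^{-\min\{n\,:\,f(n)\ne g(n)\}}\qquad(f\neq g).$$
Closed subspaces inherit these properties. The metric is left non-expansive because $f(n)=g(n)$ implies $h(f(n))=h(g(n))$.

**(3) ⇒ (4).** The metric uniformity is Hausdorff, compatible and complete, and has the base $U_n=\{(x,y):d(x,y)\le 1/n\}$, $n\ge1$. Each $U_n$ is an equivalence relation because $d$ is an ultrametric, and a left congruence because $d$ is left non-expansive. Its classes are disjoint nonempty open sets, so by separability there are only countably many. ∎

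## 3. Remarks

**1. Hypotheses used.** The proof of (4) ⇒ (1) uses continuity of multiplication only for the maps $x\mapsto xa$. It uses countability only to make $\Gamma$ countable. Thus any Hausdorff topological monoid with a compatible complete uniformity that has a base of left congruences is the endomorphism monoid of a binary relational structure.

**2. Arity two is optimal for relational structures.** Suppose a structure has only unary relations, and an endomorphism $f$ moves a point $p$. The map that sends $p$ to $f(p)$ and fixes all other points is then a non-injective endomorphism. So no nontrivial finite group is the endomorphism monoid of such a structure, although every finite discrete group satisfies (3).

**3. Step 2 says more than closedness.** Pairs do not suffice for an arbitrary closed transformation monoid in its given action. For example, the orbits of pairs of the alternating group on four points are equality and inequality, and every permutation preserves both.

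**4. Clones.** The companion theorems of [BS], on $\omega$-categorical structures and on clones, are not reproved here. The clone analogue, as stated in Theorem 5 of the arXiv version, needs an additional hypothesis, as the following example shows.

Take the clone of all projections and all constant operations on the Cantor set. Give the constants of each arity the usual ultrametric of the Cantor set, bounded by $1$, and put all other distinct pairs at distance $1$. This is a separable complete ultrametric. A composite $f(g_1,\dots,g_k)$ equals $g_i$ if $f$ is the $i$-th projection, and is the constant with the same value if $f$ is constant. Hence composition is continuous and left non-expansive, and substituting distinct projections preserves distances. So condition (3) of that theorem holds.

However, this clone has uncountably many unary operations satisfying the identity $u(x)=u(y)$, while a clone of operations on a countable set has only countably many.
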